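\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{rmks}[equation]{Remarks}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\hX}{\hat X}
\newcommand{\tG}{\tilde G}
\newcommand{\afp}{\mathbf A_f^p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Just-likely intersections]{Just-likely intersections on Shimura varieties modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

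\begin{document}
\begin{abstract}
We show that the conjecture on just-likely intersections of generically ordinary subvarieties is false for Siegel modular varieties, in every positive characteristic. For special subvarieties with hyperspecial level at an odd prime, we prove that its conclusion holds whenever the compact duals have non-zero intersection number.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S$ be the special fiber, over $k=\overline{\mathbb F}_p$, of a Shimura variety of Hodge type at a prime of good reduction. Two points of $S$ are called isogenous if the abelian varieties they carry are isogenous. Two subvarieties whose dimensions add up to $\dim S$ are expected to meet, and moving one of them by Hecke correspondences should produce more and more intersection points. The Newton polygon can prevent this, so one restricts to subvarieties which meet the ordinary locus. The following prediction was made at a workshop of the American Institute of Mathematics (\cite[Conj.~1]{GHS22}, \cite[Intro.]{Asv22}).

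\begin{conj}\label{conj:aim}
Let $V,W\subset S$ be generically ordinary subvarieties of complementary dimensions. Then the points of $V$ which are isogenous to a point of $W$ are Zariski dense in $V$, and the isogenous pairs are Zariski dense in $V\times W$.
\end{conj}

In \cite{Asv22} the Shimura variety is required to be simple, which removes the evident obstructions coming from projections onto factors. A form of the conjecture with prime-to-$p$ Hecke translates is stated in \cite[Section~1.6]{JSY26}.

\medskip

When $W$ is a point, the conjecture follows from the density of ordinary Hecke orbits, due to Chai \cite{Cha95} for $\CA_g$ and to van Hoften \cite{vH24} in Hodge type. Chai and Oort \cite[Prop.~7.3]{CO06} treated a curve and the diagonal in the square of the modular curve, and this was extended to all powers of the modular curve in \cite{Asv22}. The case of a curve and a special divisor on an orthogonal Shimura variety is the subject of \cite{MST22} and \cite{Tay22}. The case of two proper curves, one of them ample, on a Hilbert modular surface at a split prime is \cite[Thm.~1.1]{GHS22}. Curves for which density fails are described in \cite[Sections~1.1, 1.3]{JSY26}, but they are not generically ordinary.

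\medskip

We prove that Conjecture~\ref{conj:aim} is false for the simple Shimura variety $\CA_g$.

\begin{thm}\label{thm:counter}
Let $p$ be any prime, let $g\ge 4$, and put $m=\lfloor g/2\rfloor$. There are generically ordinary subvarieties $V,W$ of $\CA_g$ over $k$, with
$$\operatorname{codim}V=g,\qquad \dim W=\lfloor m^2/4\rfloor,$$
such that no point of $V$ is isogenous to a point of $W$. In particular, Conjecture~\ref{conj:aim} fails for $g=16$ and for all $g\ge 18$.
\end{thm}

Thus $\dim V+\dim W$ can exceed $\dim\CA_g$ by about $g^2/16$ without there being a single isogenous pair, ordinary or not. The variety $V$ parametrizes products with a fixed ordinary elliptic curve. The variety $W$ comes from a unitary group which is compact at one real place. This forces a direct summand of the $p$-divisible group to be of multiplicative type on all of $W$, which is incompatible with the presence of our elliptic curve. Over $\CC$, unitary varieties with the same signatures give the largest compact subvarieties of $\CA_g$ for large even $g$. This is shown in \cite{GMST24}, where compact subvarieties are also tested against products with an elliptic curve.

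\medskip

The example has a numerical explanation. Averaging the class of a special subvariety over Hecke correspondences yields a multiple of the class of its compact dual (\cite{Ven01}, \cite{TT23}), and two effective classes of complementary dimensions on a flag variety can have product zero. For special subvarieties, the conjecture can fail only when this happens.

\begin{thm}\label{thm:special}
Let $p>2$. Let $(G,X)$ be a Shimura datum of Hodge type, and let $(H_1,X_1)$, $(H_2,X_2)$ be subdata with $\dim X_1+\dim X_2=\dim X$. Let $S_i$ be the special fiber over $k$ of the Shimura variety of $(H_i,X_i)$, at a level which is hyperspecial at $p$. Assume that $S_1$ and $S_2$ have ordinary points, and that
\begin{equation}\label{eq:nondeg}
[\hX_1]\cdot[\hX_2]\ne 0
\end{equation}
on the compact dual $\hX$. Then the isogenous pairs are Zariski dense in $S_1\times S_2$.
\end{thm}

For the proof we move $H_2$ by a rational element of $G$. A condition at the real place makes the two symmetric domains meet in a special point. A condition at $p$ makes the two classes of Hodge cocharacters meet in a cocharacter defined over $\QQ_p$. Hilbert's irreducibility theorem allows us to take these two intersection points Galois conjugate, and this yields ordinary reduction.

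\medskip

Both subvarieties in Theorem~\ref{thm:counter} carry extra endomorphisms. We do not decide whether Conjecture~\ref{conj:aim} holds when $V$ or $W$ has full monodromy. For density results over $\CC$ under a hypothesis of this kind, see \cite[Thm.~1.3]{BBDU26} and the references given there.

\subsection*{Conventions}
We regard $\Qbar$ as a subfield of $\CC$ and fix an embedding $\iota:\Qbar\to\Qbar_p$. The residue field of $\Qbar_p$ is $k$. Subvarieties are closed, reduced and irreducible, and points of a variety over $k$ are $k$-points. We write $\CA_g$ for the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with a symplectic structure of level $N$, where $N\ge 3$ is fixed and prime to $p$. For an abelian variety $A$ over $k$ we put $T_pA=\varprojlim A[p^n](k)$.

\section{Ordinary points and Hecke translates}

\subsection{Review of Serre--Tate coordinates}

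Let $A$ be an ordinary principally polarized abelian variety over $k$, with Rosati involution $\dagger$, and let $R$ be an artinian local $k$-algebra with residue field $k$. By \cite[Thm.~2.1]{Kat81}, the polarized deformations of $A$ over $R$ correspond to the symmetric $\ZZ_p$-bilinear forms
$$q:T_pA\times T_pA\to 1+\mathfrak m_R .$$
An endomorphism $x$ of $A$ lifts, necessarily uniquely, if and only if
\begin{equation}\label{eq:lift}
q(x\alpha,\beta)=q(\alpha,x^\dagger\beta)\qquad\text{for all }\alpha,\beta\in T_pA .
\end{equation}

Let $L$ be a CM field, and let $\CO\subset L$ be an order stable under complex conjugation. Consider the functor which adds to a family in $\CA_g$ a unital action of $\CO$ for which $\dagger$ induces complex conjugation. It is represented by a scheme $\mathcal M_\CO$ which is finite over $\CA_g$; see \cite[Section~1.3.3]{Lan13}.

\begin{lem}\label{lem:dim}
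Suppose that $\CO\otimes\ZZ_p$ is a product of copies of $\ZZ_p$, with primitive idempotents $e_1,\bar e_1,\dots,e_r,\bar e_r$. At an ordinary point $A$, the scheme $\mathcal M_\CO$ is smooth of dimension
$$\sum_{j=1}^r\operatorname{rk}(e_jT_pA)\cdot\operatorname{rk}(\bar e_jT_pA).$$
\end{lem}

\begin{proof}
If \eqref{eq:lift} holds for $x\in\CO$, it holds for $x\in\CO\otimes\ZZ_p$ by linearity. For primitive idempotents $e,e'$ it gives $q(e\alpha,e'\beta)=q(\alpha,\bar e e'\beta)$, which is trivial unless $e'=\bar e$. Conversely, every form with this vanishing property satisfies \eqref{eq:lift}. A symmetric form of this kind amounts to an arbitrary bilinear form on each $e_jT_pA\times\bar e_jT_pA$. The completion of $\mathcal M_\CO$ at $A$ is therefore a formal torus of the stated dimension.
\end{proof}

\subsection{Review of integral models}\label{ss:models}

Let $(G,X)$ be a Shimura datum with a fixed embedding in the Siegel datum of a symplectic $\QQ$-vector space $U$. A point $h\in X$ defines a cocharacter $\mu_h$ of $G_\CC$, and a complex abelian variety $A_h$ up to isogeny, with $H_1(A_h,\QQ)=(U,h)$. The conjugacy class of $\mu_h$ is a variety defined over the reflex field $E(G,X)$. The domain $X$ is open in its compact dual $\hX=G_\CC/P_h$, where $P_h$ is the stabilizer of the Hodge filtration. For a subdatum we always use the restriction of the given embedding.

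Let $p>2$, and let $K=K_pK^p$ with $K_p$ hyperspecial and $K^p$ sufficiently small. Kisin's integral canonical model \cite[Section~2.3]{Kis10} is smooth, and is the normalization of the closure of the Shimura variety in a Siegel moduli scheme. It carries an abelian scheme, whose generic fiber is defined over $E(G,X)$ and whose fiber at a complex point $[h,a]$ is isogenous to $A_h$. Since the model is finite over the Siegel scheme, a $\Qbar$-point whose abelian variety has good reduction at $\iota$ specializes to a point of the special fiber $S$. We shall use the following results.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[1)] \textup{(\cite[Cor.~1.0.2]{Lee18})} The variety $S$ has ordinary points if and only if $\iota(E(G,X))\subset\QQ_p$.
\item[2)] \textup{(\cite[Thm.~I]{vH24})} The prime-to-$p$ Hecke orbit of an ordinary point is Zariski dense in $S$.
\end{itemize}
\end{thm}

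\subsection{Hecke operators on cycle classes}\label{ss:hecke}

This subsection explains the role of the compact dual, and is not needed in the proofs of the two theorems. Assume here that the integral model is projective, and fix a prime $\ell\neq p$. We ignore Tate twists.

Let $\mathcal H$ be the commutative algebra generated by the Hecke correspondences $T(a)$, $a\in G(\QQ_q)$, where $q\ne p$ runs over the primes at which $K$ is hyperspecial. It acts semisimply on $H^*(S,\QQ_\ell)$, which we identify with the cohomology of the complex fiber. The eigenspace of the volume character $T(a)\mapsto\deg T(a)$ is isomorphic as an algebra to $H^*(\hX,\QQ_\ell)$. For this we refer to \cite[Section~1.3]{EH17}, where omitting the prime $p$ does not affect the proof. Let $\tau(V)$ denote the component of the class of a subvariety $V$ in this eigenspace.

\begin{prop}\label{prop:weak}
Let $V,W\subset S$ be subvarieties with $\tau(V)\cdot\tau(W)\ne0$. Then $V$ meets a prime-to-$p$ Hecke translate of $W$.
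\end{prop}

\begin{proof}
By semisimplicity, the projector $\varepsilon$ onto the eigenspace is induced by a linear combination of correspondences $T(a)$ with $a\in G(\afp)$. The transpose of $T(a)$ for Poincar\'e duality is $T(a^{-1})$, which has the same degree, so $\varepsilon$ is self-adjoint.

By duality on $\hX$ there is a class $c$ in the eigenspace with $\int_S c\,\tau(V)\tau(W)\ne0$. Such a class is represented on the complex fiber by an invariant form, so multiplication by $c$ commutes with all $T(a)$. Hence
$$\int_S c\cdot[V]\cdot\varepsilon[W]=\int_S c\,\tau(V)\tau(W)\neq0 .$$
It follows that $[V]\cdot T(a)[W]\neq 0$ for some $a$.
\end{proof}

When $V$ is special, $\tau(V)$ is a non-zero multiple of the class of its compact dual, by Hirzebruch proportionality. The hypothesis of Proposition~\ref{prop:weak} then becomes \eqref{eq:nondeg}. The proposition does not tell us whether the intersection contains an ordinary point. That is the issue in Theorem~\ref{thm:special}.

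\section{Subvarieties without isogenous points}\label{sec:counter}

In this section $p$ is arbitrary. Choose three distinct imaginary quadratic fields $K_0,K_1,K_2$ in which $p$ splits. By Deuring's theory there are ordinary elliptic curves $E_0,E_1,E_2$ over $k$ with $\End(E_i)=\CO_{K_i}$. Let $\epsilon_i\in\CO_{K_i}\otimes\ZZ_p=\ZZ_p\times\ZZ_p$ be the idempotent which projects
$$E_i[p^\infty]=\QQ_p/\ZZ_p\times\mu_{p^\infty}$$
onto the \'etale factor.

Put $L=K_1K_2$. This is a quartic CM field in which $p$ splits completely. Its imaginary quadratic subfields are $K_1$ and $K_2$, so
\begin{equation}\label{eq:field}
L\otimes_\QQ K_0\ \text{ is a field.}
\end{equation}
The four primitive idempotents of $\CO_L\otimes\ZZ_p$ are
$$e=\epsilon_1\epsilon_2,\qquad \bar e=\bar\epsilon_1\bar\epsilon_2,\qquad f=\epsilon_1\bar\epsilon_2,\qquad \bar f=\bar\epsilon_1\epsilon_2 .$$

\begin{prop}\label{prop:family}
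Let $a,b\ge1$ and $m=a+b$. There are an order $\CO\subset L$, maximal at $p$, and a generically ordinary subvariety $Y\subset\CA_{2m}$ of dimension $ab$, with the following property. Every abelian variety $A$ in $Y$ admits an action of $\CO$ for which $\bar eA[p^\infty]$ is of multiplicative type.
\end{prop}

\begin{proof}
For $i=1,2$, Serre's tensor construction gives an ordinary abelian surface $B_i=\CO_L\otimes_{\CO_{K_i}}E_i$ with an action of $\CO_L$, and
$$T_pB_i=\CO_L\otimes_{\CO_{K_i}}T_pE_i\cong\epsilon_i(\CO_L\otimes\ZZ_p).$$
The hermitian form $\operatorname{Tr}_{L/K_i}(x\bar y)$ on $\CO_L$ is positive definite. It is perfect at $p$, because $p$ is unramified in $L$. Together with the principal polarization of $E_i$, it defines a polarization of $B_i$ of degree prime to $p$, whose Rosati involution induces complex conjugation on $L$ (see \cite{AK18}).

Give $B=B_1^a\times B_2^b$ the product polarization. Dividing by a maximal isotropic subgroup of its kernel, we get an isogeny $u:B\to A_0$, of degree $n$ prime to $p$, and a principal polarization of $A_0$ which pulls back to the given one. The order $\CO=\ZZ+n\CO_L$ acts on $A_0$ through $x\mapsto uxu^{-1}$. It is stable under conjugation and maximal at $p$, and the Rosati involution of $A_0$ induces conjugation on it. After a choice of level structure, $A_0$ is an ordinary point of $\mathcal M_\CO$.

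As $\epsilon_1=e+f$ and $\epsilon_2=e+\bar f$, the summands of $T_pA_0$ cut out by $e,\bar e,f,\bar f$ have ranks
$$m,\quad 0,\quad a,\quad b .$$
By Lemma~\ref{lem:dim}, $A_0$ lies on a unique irreducible component $\mathcal M'$ of $\mathcal M_\CO$, and $\dim\mathcal M'=ab$. Let $Y$ be the image of $\mathcal M'$ under the finite map to $\CA_{2m}$. It is a subvariety of dimension $ab$. It is generically ordinary because it contains $A_0$.

Let $\mathcal G$ be the summand cut out by $\bar e$ in the $p$-divisible group of the universal abelian scheme over $\mathcal M'$. Its height and its dimension are constant, since $\mathcal M'$ is connected. At $A_0$ it is ordinary with trivial \'etale part, so its height equals its dimension. At every point the dual of $\mathcal G$ therefore has dimension zero, that is, $\mathcal G$ is of multiplicative type.
\end{proof}

\begin{lem}\label{lem:nohom}
Every abelian variety $A$ in $Y$ satisfies $\Hom(E_0,A)=0$.
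\end{lem}

\begin{proof}
The fields $L$ and $K_0$ act on $\Lambda=\Hom(E_0,A)\otimes\QQ$ by composition on the left and on the right. By \eqref{eq:field}, $\Lambda$ is free over $L\otimes K_0$, say of rank $r$. Hence $\Lambda\otimes\QQ_p$ is free of rank $r$ over
$$(L\otimes\QQ_p)\otimes_{\QQ_p}(K_0\otimes\QQ_p)\cong\QQ_p^8 .$$
Its summand cut out by the primitive idempotent $\bar e\otimes\epsilon_0$ thus has dimension $r$.

The natural map
$$\Hom(E_0,A)\otimes\ZZ_p\to\Hom(E_0[p^\infty],A[p^\infty])$$
is injective (\cite[Prop.~1.2.5.1]{CCO14}) and respects both actions. So this summand embeds in
$$\Hom(\QQ_p/\ZZ_p,\ \bar eA[p^\infty])\otimes\QQ .$$
This group is zero, because a $p$-divisible group of multiplicative type has no non-zero $k$-point. Therefore $r=0$. As $\Hom(E_0,A)$ is torsion free, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For an elliptic curve $E$ over $k$ with a level structure, consider
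$$j_E:\CA_{g-1}\to\CA_g,\qquad A\mapsto E\times A .$$
This map is proper by the valuative criterion, since a factor of an abelian variety with good reduction has good reduction. Its fibers are finite, since a principally polarized abelian variety has only finitely many decompositions as a polarized product. So $j_E$ is finite.

Let $V=j_{E_0}(\CA_{g-1})$. It is a generically ordinary subvariety of dimension $g(g-1)/2$, hence of codimension $g$. Apply Proposition~\ref{prop:family} with $a=\lfloor m/2\rfloor$ and $b=\lceil m/2\rceil$, so that $ab=\lfloor m^2/4\rfloor$. Put
$$W=Y\ \text{ if } g=2m,\qquad W=j_{E_1}(Y)\ \text{ if } g=2m+1 .$$
Then $W$ is generically ordinary of dimension $ab$.

We have $\Hom(E_0,E_1)=0$, because $K_0\ne K_1$. Together with Lemma~\ref{lem:nohom}, this shows that $E_0$ has no non-zero homomorphism to an abelian variety in $W$. It does have one to every abelian variety isogenous to a point of $V$. This proves the first assertion.

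The inequality $\lfloor m^2/4\rfloor\ge g$ holds for $g=16$ and for $g\ge18$. For these $g$, choose a subvariety $W'\subset W$ of dimension $g$ through an ordinary point. Then $V$ and $W'$ are generically ordinary, have complementary dimensions, and have no isogenous points.
\end{proof}

\begin{rmks}
1) For $g=16$ no cutting is needed. The two varieties have dimensions $120$ and $16$ in $\CA_{16}$, which has dimension $136$. The second comes from a unitary group over $L$ with signatures $(8,0)$ and $(4,4)$.

Condition \eqref{eq:nondeg} fails here, as it must. Let $\mathcal F$ be the tautological bundle on the Lagrangian Grassmannian $\hX$. The compact dual attached to $V$ consists of the Lagrangians containing a fixed vector. It is the zero locus of a section of $\mathcal F^\vee$, so its class is $c_g(\mathcal F^\vee)$. On the compact dual attached to $W$, the definite place contributes a trivial direct summand to $\mathcal F$, so this class restricts to zero. Compare the vanishing of $\lambda_g$ on $\CA_g$ proved in \cite{vdG99}.

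\medskip
\noindent
2) The same subvarieties show that a hypothesis beyond the dimension count is needed over $\CC$ as well. Let $E$ be a complex elliptic curve with complex multiplication by $K_0$, and let $A$ be a complex abelian variety with an action of $L$ up to isogeny. The Lie algebra of the $E$-isotypic part of $A$ is $(\Hom(E,A)\otimes\QQ)\otimes_{K_0}\operatorname{Lie}E$. By \eqref{eq:field} it is free over $L\otimes\CC$. It is therefore zero as soon as one embedding of $L$ does not occur in $\operatorname{Lie}A$.
\end{rmks}

\section{Isogenous points on special subvarieties}\label{sec:special}

We keep the notation and the hypotheses of Theorem~\ref{thm:special}, and put $d=\dim X$. Let $\tG$ be the simply connected cover of the derived group of $G$. It acts by conjugation on $G$ and on its cocharacters, and $\tG(\RR)$ is transitive on each connected component of $X$. Let $F$ be the compositum of the reflex fields $E(H_1,X_1)$ and $E(H_2,X_2)$. By Theorem~\ref{thm:known}~1),
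\begin{equation}\label{eq:split}
\iota(F)\subset\QQ_p .
\end{equation}

Replacing $(H_2,X_2)$ by a conjugate under $G(\QQ)$ changes neither $S_2$, nor the isogeny class of its abelian scheme, nor the class $[\hX_2]$. As $G(\QQ)$ is dense in $G(\RR)$, we may and do assume that there are points $h_1\in X_1$ and $h_2\in X_2$ in the same connected component of $X$.

\begin{lem}\label{lem:real}
There is a non-empty open subset $\Omega_\infty\subset\tG(\RR)$ such that $X_1\cap\gamma X_2\ne\emptyset$ for all $\gamma\in\Omega_\infty$.
\end{lem}

\begin{proof}
Choose $\gamma_0\in\tG(\RR)$ with $\gamma_0h_2=h_1$. Put $\hX_2'=\gamma_0\hX_2$ and $H_2'=\gamma_0H_2\gamma_0^{-1}$. By Kleiman's transversality theorem \cite{Kle74}, a general translate $u\hX_2'$, with $u\in G(\CC)$, is transversal to $\hX_1$. By \eqref{eq:nondeg} the intersection is not empty. The varieties $\hX_1$ and $\hX_2'$ contain $h_1$ and are homogeneous under $H_1(\CC)$ and $H_2'(\CC)$. Multiplying $u$ on the left and on the right by elements of these two groups, we may assume that $u\in P_{h_1}$ and that
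\begin{equation}\label{eq:transv}
T_{h_1}\hX=T_{h_1}\hX_1\oplus u\,T_{h_1}\hX_2' .
\end{equation}

The weights of $\mu_{h_1}$ on $\operatorname{Lie}G_\CC$ lie in $\{-1,0,1\}$. Hence the unipotent radical of $P_{h_1}$ acts trivially on $T_{h_1}\hX$. So does the center of $G$. We may therefore take $u$ in the centralizer $Z$ of $\mu_{h_1}$ in $\tG_\CC$.

Condition \eqref{eq:transv} is Zariski open on $Z$. The group $Z$ is connected, and it is the complexification of the centralizer of $h_1$ in $\tG_\RR$. Its real points are thus Zariski dense, and we may take $u$ real. Then $X_1$ and $u\gamma_0X_2$ are submanifolds of $X$ which meet transversally at $h_1$. By the implicit function theorem, $X_1$ meets $\gamma X_2$ for all $\gamma$ near $u\gamma_0$.
\end{proof}

Let $M$ be the $G$-conjugacy class of the cocharacters $\mu_h$, and let $M_i\subset M$ be the $H_i$-conjugacy class of $\mu_{h_i}$. These are smooth geometrically irreducible varieties over $F$, of dimensions $2d$ and $2\dim X_i$. Define
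$$I=\{(\gamma,\mu)\in\tG_F\times M_1\ :\ \gamma^{-1}\mu\in M_2\},$$
and let $\pi:I\to\tG_F$ be the projection. Its fiber over $\gamma$ is $M_1\cap\gamma M_2$.

\begin{lem}\label{lem:incidence}
The variety $I$ is smooth and geometrically irreducible, and $\pi$ is dominant and generically finite \'etale.
\end{lem}

\begin{proof}
The group $\tG$ is transitive on $M$, and the stabilizers are Levi subgroups, hence connected. So the map
$$\tG\times M\to M\times M,\qquad(\gamma,\mu)\mapsto(\mu,\gamma^{-1}\mu),$$
is smooth and surjective, with geometrically connected fibers of dimension $\dim\tG-2d$. Its restriction over $M_1\times M_2$ is $I$. Since $\dim(M_1\times M_2)=2d$, the variety $I$ is smooth and geometrically irreducible of dimension $\dim\tG$.

If $h\in X_1\cap\gamma X_2$, then $(\gamma,\mu_h)\in I$. The image of $\pi$ thus contains the Zariski dense set $\Omega_\infty$. A dominant map between varieties of equal dimension in characteristic zero is generically finite \'etale.
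\end{proof}

By \eqref{eq:split} we may speak of the $\QQ_p$-points of $M_i$ and of $I$.

\begin{lem}\label{lem:padic}
The set $\pi(I(\QQ_p))$ contains a non-empty open subset $\Omega_p$ of $\tG(\QQ_p)$.
\end{lem}

\begin{proof}
The group $H_i$ is quasi-split over $\QQ_p$, since it has a hyperspecial subgroup. In a quasi-split group, a conjugacy class of cocharacters which is defined over the ground field contains a cocharacter defined over that field \cite[Lem.~1.1.3]{Kot84}. So there are points $\mu_i\in M_i(\QQ_p)$.

As cocharacters of $G$, the $\mu_i$ are defined over $\QQ_p$ and geometrically conjugate. By loc.~cit.\ they are conjugate under $G(\QQ_p)$. Let $D$ be a maximal split torus of $G_{\QQ_p}$ through which $\mu_2$ factors. By the Bruhat decomposition, $G(\QQ_p)$ is the product of the image of $\tG(\QQ_p)$ and the centralizer of $D$. Hence $\mu_1=\gamma\mu_2$ for some $\gamma\in\tG(\QQ_p)$, and $(\gamma,\mu_1)\in I(\QQ_p)$.

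A smooth irreducible variety over $\QQ_p$ with a rational point has a Zariski dense set of rational points. By Lemma~\ref{lem:incidence}, $\pi$ is therefore \'etale at some point of $I(\QQ_p)$. It is a local homeomorphism there.
\end{proof}

\begin{prop}\label{prop:cm}
There are $\gamma\in\tG(\QQ)$, a special point $h\in X_1\cap\gamma X_2$, and $\sigma\in\Gal(\Qbar/F)$, such that the conjugate ${}^\sigma\!A_h$ has good ordinary reduction at $\iota$.
\end{prop}

\begin{proof}
Let $\Theta$ be the set of $\gamma\in\tG(\QQ)$ for which the $F$-scheme $\pi^{-1}(\gamma)$ is not the spectrum of a field. By Lemma~\ref{lem:incidence} and \cite[Sections~3.2, 3.3]{Ser92}, $\Theta$ is thin. We use Hilbert's theorem in the form due to Colliot-Th\'el\`ene and Ekedahl \cite[Thm.~3.5.3]{Ser92}: there is a finite set $\Sigma$ of places of $\QQ$, disjoint from $\{p,\infty\}$, such that $\Theta$ is not dense in $\prod_{v\in\Sigma}\tG(\QQ_v)$. The simply connected group $\tG$ satisfies weak approximation \cite[Thm.~7.8]{PR94}. We can therefore choose
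$$\gamma\in\tG(\QQ)\setminus\Theta\qquad\text{with}\quad\gamma\in\Omega_\infty\ \text{ and }\ \gamma\in\Omega_p .$$

The set $\Phi=(M_1\cap\gamma M_2)(\Qbar)$ is then finite, and $\Gal(\Qbar/F)$ acts transitively on it. By Lemma~\ref{lem:real} there is a point $h\in X_1\cap\gamma X_2$, and $\mu_h\in\Phi$. By Lemma~\ref{lem:padic} there is $\mu'\in\Phi$ such that $\iota(\mu')$ is defined over $\QQ_p$. Choose $\sigma\in\Gal(\Qbar/F)$ with $\sigma(\mu_h)=\mu'$.

Let $T$ be the Mumford--Tate group of $h$, that is, the smallest $\QQ$-subgroup of $G$ through which $\mu_h$ factors. It is contained in $H_1\cap\gamma H_2\gamma^{-1}$, so it acts on $\Phi$. Being connected, it fixes $\mu_h$. Thus $\mu_h$ factors through the center of $T$, and by minimality $T$ is a torus. So $h$ is special. The abelian variety $A_h$ has complex multiplication, is defined over $\Qbar$, and has good reduction everywhere.

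By the formula of Shimura and Taniyama, the slopes of the reduction of $A_h$ at the place $\iota\circ\sigma$ are the weights on $U$ of the average of the $\Gal(\Qbar_p/\QQ_p)$-conjugates of the cocharacter $\iota\sigma(\mu_h)$ of $T$. Here $\mu_h$ is normalized to have weights $0$ and $1$. As $\iota\sigma(\mu_h)=\iota(\mu')$ is defined over $\QQ_p$, it equals this average, and the slopes are $0$ and $1$. Finally, the reduction of $A_h$ at $\iota\circ\sigma$ is the reduction of ${}^\sigma\!A_h$ at $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take $\gamma,h,\sigma$ as in Proposition~\ref{prop:cm}. The special points
$$y_1=[h,1],\qquad y_2=[\gamma^{-1}h,1]$$
of the Shimura varieties of $(H_1,X_1)$ and $(H_2,X_2)$ are defined over $\Qbar$. The element $\gamma$ gives an isomorphism of rational Hodge structures $(U,\gamma^{-1}h)\to(U,h)$. Hence the abelian varieties at $y_1$ and at $y_2$ are both isogenous to $A_h$.

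The two Shimura varieties and their abelian schemes are defined over $F$. So $\sigma(y_i)$ is again a point of the $i$-th Shimura variety, and its abelian variety is isogenous to ${}^\sigma\!A_h$. As recalled in Section~\ref{ss:models}, $\sigma(y_i)$ specializes to a point $x_i$ of $S_i$. The points $x_1$ and $x_2$ are ordinary and isogenous.

Let $O_i\subset S_i$ be the orbit of $x_i$ under the Hecke correspondences of $H_i(\afp)$. Every pair in $O_1\times O_2$ is isogenous. By Theorem~\ref{thm:known}~2), $O_i$ is Zariski dense in $S_i$, so $O_1\times O_2$ is Zariski dense in $S_1\times S_2$.
\end{proof}

\begin{rmk}
Condition \eqref{eq:nondeg} does not involve $p$. It is automatic when the rational cohomology of $\hX$ in degree $2\dim X_1$ has dimension one, since both classes are then positive multiples of powers of an ample class. This covers all pairs of subdata when $\hX$ is a quadric of odd dimension. On the Lagrangian Grassmannian the condition says that some Schubert class occurring in $[\hX_1]$ is dual to one occurring in $[\hX_2]$. Theorem~\ref{thm:counter} shows that the dimension count alone does not suffice there.
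\end{rmk}

\begin{thebibliography}{GMST24}

\bibitem[AK18]{AK18} Z. Amir-Khosravi, {\it Serre's tensor construction and moduli of abelian schemes}, Manuscripta Math. {\bf 156} (2018).

\bibitem[Asv22]{Asv22} Asvin G., {\it Unlikely and just likely intersections for high dimensional families of elliptic curves}, arXiv:2203.16420.

\bibitem[BBDU26]{BBDU26} G. Baldi, G. Binyamini, C. Daw, D. Urbanik, {\it On the likelihood of likely intersections}, arXiv:2612.07478.

\bibitem[Cha95]{Cha95} C.-L. Chai, {\it Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. {\bf 121} (1995).

\bibitem[CCO14]{CCO14} C.-L. Chai, B. Conrad, F. Oort, {\it Complex multiplication and lifting problems}, Math. Surveys Monogr. {\bf 195}, AMS, 2014.

\bibitem[CO06]{CO06} C.-L. Chai, F. Oort, {\it Hypersymmetric abelian varieties}, Pure Appl. Math. Q. {\bf 2} (2006).

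\bibitem[EH17]{EH17} H. Esnault, M. Harris, {\it Chern classes of automorphic vector bundles}, Pure Appl. Math. Q. {\bf 13} (2017).

\bibitem[GHS22]{GHS22} Asvin G., Q. He, A. N. Shankar, {\it Just-likely intersections on Hilbert modular surfaces}, arXiv:2209.02806.

\bibitem[vdG99]{vdG99} G. van der Geer, {\it Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Aspects Math. {\bf E33}, Vieweg, 1999.

\bibitem[GMST24]{GMST24} S. Grushevsky, G. Mondello, R. Salvati Manni, J. Tsimerman, {\it Compact subvarieties of the moduli space of complex abelian varieties}, preprint, 2024.

\bibitem[vH24]{vH24} P. van Hoften, {\it On the ordinary Hecke orbit conjecture}, Algebra Number Theory {\bf 18} (2024).

\bibitem[JSY26]{JSY26} R. Jiang, A. N. Shankar, Z. Yang, {\it Picard rank jumps for families of K3 surfaces in positive characteristic}, arXiv:2603.22678.

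\bibitem[Kat81]{Kat81} N. Katz, {\it Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. {\bf 868}, Springer, 1981.

\bibitem[Kis10]{Kis10} M. Kisin, {\it Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem[Kle74]{Kle74} S. Kleiman, {\it The transversality of a general translate}, Compositio Math. {\bf 28} (1974).

\bibitem[Kot84]{Kot84} R. Kottwitz, {\it Shimura varieties and twisted orbital integrals}, Math. Ann. {\bf 269} (1984).

\bibitem[Lan13]{Lan13} K.-W. Lan, {\it Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monogr. {\bf 36}, Princeton Univ. Press, 2013.

\bibitem[Lee18]{Lee18} D. U. Lee, {\it Nonemptiness of Newton strata of Shimura varieties of Hodge type}, Algebra Number Theory {\bf 12} (2018).

\bibitem[MST22]{MST22} D. Maulik, A. N. Shankar, Y. Tang, {\it Picard ranks of K3 surfaces over function fields and the Hecke orbit conjecture}, Invent. Math. {\bf 228} (2022).

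\bibitem[PR94]{PR94} V. Platonov, A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Ser92]{Ser92} J.-P. Serre, {\it Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Tay22]{Tay22} S. Tayou, {\it Picard rank jumps for K3 surfaces with bad reduction}, arXiv:2203.09559.

\bibitem[TT23]{TT23} S. Tayou, N. Tholozan, {\it Equidistribution of Hodge loci II}, Compositio Math. {\bf 159} (2023).

\bibitem[Ven01]{Ven01} T. N. Venkataramana, {\it Cohomology of compact locally symmetric spaces}, Compositio Math. {\bf 125} (2001).

\end{thebibliography}
\end{document}
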